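\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper, total={7.0in, 9.6in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\begin{center}
{\Large\textbf{Global well-posedness of the stochastic Degasperis--Procesi equation for initial data in any Lebesgue space}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Degasperis--Procesi equation on $\R$, driven by an infinite dimensional multiplicative noise, has a pathwise unique, probabilistically strong, global kinetic solution for every initial condition in $L^r(\R)$, $1\le r\le\infty$. More generally, it suffices that $u_0/(1+|x|)\in L^1+L^2$. The noise coefficient is only H\"older continuous, with the optimal exponent $1/2$ in the unknown. If it vanishes at $u=0$ and $r<\infty$, the solution has continuous paths in $L^r$, depends continuously on the data in $L^r$, and is bounded at positive times.

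This settles the uniqueness problem left open by Chemetov and Cipriano, who constructed martingale solutions for data in $L^2\cap L^{2q}$, $q>1$. The proof combines a stochastic De Giorgi iteration with a weighted and truncated form of the conserved energy.
\end{abstract}

\noindent\textbf{Key words.} Stochastic Degasperis--Procesi equation, kinetic solution, pathwise uniqueness, De Giorgi method.

\section{Introduction}

The Degasperis--Procesi (DP) equation \cite{DP}
\[
\partial_t(1-\partial^2_{xx})u=-4u\partial_xu+3\partial_xu\,\partial^2_{xx}u+u\partial^3_{xxx}u
\]
is an integrable shallow water model. Its solutions include peakons and may form shocks, so a global theory has to admit discontinuous functions. Such a theory was begun by Coclite, Karlsen \cite{CK06}, who proved well-posedness of entropy solutions in $L^1\cap BV$ and existence in $L^2\cap L^4$. They later treated bounded decaying data \cite{CK08} and periodic data \cite{CK15}.

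We study the stochastic Degasperis--Procesi (SDP) equation in its hyperbolic-elliptic form
\begin{equation}\label{sdp}
\left\{\begin{array}{l}
du=-(u\partial_xu+\partial_x\p)\,dt+\sigma(x,u)\,d\W_t,\\[1mm]
(1-\partial^2_{xx})\p=\frac32u^2\qquad\text{in }(0,T)\times\R,\\[1mm]
u(0)=u_0 .
\end{array}\right.
\end{equation}
Chen, Gao \cite{CG} considered linear noise and data in $H^s$, $s>3/2$. For data in $L^2\cap L^{2q}$ with $q>1$, Arruda, Chemetov, Cipriano \cite{ACC} obtained entropy solutions when the noise is additive, and Chemetov, Cipriano \cite{CC} obtained martingale kinetic solutions when it is multiplicative. Both articles leave uniqueness open. The obstacle is the pressure $\p$: an $L^1$ comparison of two solutions produces the term $|u^2-\tilde u^2|$, and no $L^\infty$ bound was available to control it.

The aim of this article is to prove uniqueness and, at the same time, to extend the existence theorem of \cite{CC} to all Lebesgue spaces. The data may have infinite local energy and need not decay. As far as we know, this range of data is new even when $\sigma=0$. For the Burgers--Poisson equation, whose source term is linear, an $L^1$ theory is due to Grunert, Nguyen \cite{GN}.

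There are two main steps. The first is a local boundedness criterion, valid for every kinetic solution. Outside an event of small probability, if $\ell$ is large, $\ell\tau\le1$ and $\kappa$ is small, then
\[
\int_{t-\tau}^t\p(s,x)\,ds\le\kappa\,\ell^3\tau^2\quad\Longrightarrow\quad|u(t,x)|\le\ell .
\]
This gives enough control for an Osgood type uniqueness argument. The second step is an estimate for a modified energy, which grows only linearly at large values of $u$ and has a weight decaying at infinity. The modification destroys the exact conservation law, and the criterion above is used again to absorb the error.

Several tools are borrowed. The kinetic formulation is due to Lions, Perthame, Tadmor \cite{LPT}, and its stochastic version, with the doubling of variables, to Debussche, Vovelle \cite{DV}. We use the test functions of Yamada, Watanabe \cite{YW} and, as in \cite{DGG}, obtain solutions as limits of Cauchy sequences. For the deterministic Burgers equation, Serre, Silvestre \cite{SS} combined a dispersive estimate with De Giorgi's iteration. Our dispersive estimate comes from Varadhan's interaction functional, as used by Golse, Perthame \cite{GP}. A stochastic De Giorgi iteration for parabolic equations is in Hsu, Wang, Wang \cite{HWW}. The idea of dilating a weight of order $|x|^{-2}$ to reach long times appears for the Navier--Stokes equations in \cite{FL}.

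Section \ref{S2} states the results. Section \ref{S3} compares two solutions and gives a convergence criterion. Local boundedness and uniqueness are proved in Section \ref{S4}. Section \ref{S5} treats a regularized problem and derives the energy estimate, and Section \ref{S6} completes the proofs. The Appendix lists the standard facts that we use.

\section{Formulation of the problem and main results}\label{S2}

Fix $T>0$. Integrals without a domain are taken over $\R$, $\|\cdot\|_r$ is the norm of $L^r(\R)$, and $(\cdot,\cdot)$ is the inner product of $L^2(\R)$. We set
\[
\jx=(1+x^2)^{1/2},\qquad\psi(x)=e^{-\jx/2},\qquad L^r_\psi=L^r(\R,\psi\,dx).
\]
The initial condition is taken in the Banach space
\begin{equation}\label{X}
\mathcal X=\{u_0:\ u_0/\jx\in L^1(\R)+L^2(\R)\}.
\end{equation}
We have continuous embeddings $L^r(\R)\subset L^1(\R)+L^\infty(\R)\subset\mathcal X\subset L^1_\psi$ for all $r\in[1,\infty]$.

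Let $(\Omega,\mathcal F,P,\{\mathcal F_t\})$ satisfy the usual conditions and carry a sequence $\W=(\W^k)$ of independent Brownian motions. The noise is $\sigma\,d\W=\sum_k\sigma_k\,d\W^k$, where $\sigma=(\sigma_k):\R^2\to\ell^2$, and $|\sigma|$ denotes the $\ell^2$ norm. We assume that, for some $C_0>0$, $\iota\in\{0,1\}$ and $\alpha>1/4$,
\begin{align}
|\sigma(x,c)|&\le C_0(\iota+|c|),\label{H1}\\
|\sigma(x,c)-\sigma(y,\xi)|^2&\le C_0^2(1+c^2)\big(|x-y|^{2\alpha}+|c-\xi|\big)\quad\text{if }|x-y|\le1,\ |c-\xi|\le1.\label{H2}
\end{align}

The pressure and the force $F=-\partial_x\p$ are always given by
\begin{equation}\label{pF}
\p(x)=\frac34\int e^{-|x-y|}u^2(y)\,dy,\qquad F(x)=\frac34\int\mathrm{sign}(x-y)e^{-|x-y|}u^2(y)\,dy .
\end{equation}
Thus $|F(x)|\le\p(x)\le e^{|x-y|}\p(y)$. With $A=4-\partial^2_{xx}$, whose inverse has the kernel $\frac14e^{-2|x|}$, we have
\begin{equation}\label{AF}
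-\partial_x\big(u^2/2+\p\big)=\tfrac13AF .
\end{equation}

Let $\mathcal S$ be the set of smooth functions $S(x,c)$ which vanish for large $|x|$ and for which $S_{cc}$ has compact support. Put
\[
\mathcal LS=\int_0^{u}c\,S_{xc}(x,c)\,dc+F\,S_c(x,u)+\tfrac12|\sigma(x,u)|^2S_{cc}(x,u).
\]

\begin{definition}\label{def}
A predictable $L^1_\psi$-valued process $u$ is a kinetic solution of \eqref{sdp} if
\begin{enumerate}
\item $\int_0^T\|u(t)/\jx\|_2^2\,dt<\infty$ almost surely;
\item there is a random measure $m\ge0$ on $[0,T)\times\R^2$, finite on bounded sets, such that for every $S\in\mathcal S$ and a.e.\ $(\omega,t)$,
\begin{multline}\label{K}
\int S(x,u(t,x))\,dx=\int S(x,u_0)\,dx+\int_0^t\!\!\int\mathcal LS\,dx\,ds\\
+\int_0^t\!\!\int S_c(x,u)\sigma(x,u)\,dx\,d\W_s-\int_{[0,t]\times\R^2}S_{cc}\,dm .
\end{multline}
\end{enumerate}
Solutions which agree for a.e.\ $(\omega,t)$ are identified.
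\end{definition}

Equation \eqref{K} is the transport equation for $1_{u>c}$, tested with $S_c$. It contains the weak formulation ($S$ linear in $c$) and the entropy inequalities ($S$ convex in $c$). Neither moments nor continuity in time are assumed. Our main results are the following.

\begin{theorem}\label{T1}
Assume \eqref{H1}--\eqref{H2}. For every $u_0\in\mathcal X$, and in particular for every $u_0\in L^r(\R)$ with $1\le r\le\infty$, the system \eqref{sdp} has exactly one kinetic solution on the given stochastic basis. Almost surely
\[
u\in C([0,T];L^1_\psi)\qquad\text{and}\qquad\sup_{0<t\le T}t^{2/3}\|u(t)/\jx\|_\infty<\infty .
\]
If $u_{0,n}\to u_0$ in $\mathcal X$, the corresponding solutions converge to $u$ in probability in $C([0,T];L^1_\psi)$.
\end{theorem}

\begin{theorem}\label{T2}
Assume in addition that $\iota=0$ and $u_0\in L^r(\R)$, $1\le r<\infty$. Then almost surely
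\[
u\in C([0,T];L^r(\R))\qquad\text{and}\qquad\sup_{0<t\le T}t^{2/3}\|u(t)\|_\infty<\infty .
\]
If $u_{0,n}\to u_0$ in $L^r(\R)$, the solutions converge in probability in $C([0,T];L^r(\R))$.
\end{theorem}

Since $T$ is arbitrary, the solution is global.

\begin{remark}
The hypotheses of \cite{CC} imply \eqref{H1}--\eqref{H2} with $\iota=0$ and $\alpha=1$. Every solution in the sense of \cite{CC} also satisfies Definition \ref{def}. Indeed, it belongs to $L^2(\Omega\times(0,T)\times\R)$, its measure $m$ is finite, and its transport equation is \eqref{K} for those $S$ with $S_c$ compactly supported. A general $S\in\mathcal S$ is reached by cutting off $S_c$ at $|c|\sim k$ and letting $k\to\infty$. Hence the solutions of \cite{CC} are pathwise unique and are adapted to the completed filtration of the noise.
\end{remark}

\begin{remark}
The H\"older exponent $1/2$ in $c$ cannot be lowered in Theorem \ref{T1}. For $0<\gamma<1/2$, the equation $dX=\min(|X|^\gamma,1)\,d\W^1$, $X_0=0$, has a nonzero weak solution (Girsanov's example, see \cite[Section 5.5]{KS}). Then $u(t,x)=X_t$ and $u=0$ are two kinetic solutions with $u_0=0$. Some restriction on the growth of $u_0$ is also natural: for $\sigma=0$, the classical solution $u=-x/(1-4t)$ blows up everywhere except at $x=0$. We do not claim that the weight in \eqref{X}, the threshold $\alpha>1/4$ or the rate $t^{-2/3}$ is optimal.
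\end{remark}

Below, $C$ and $c_*$ are positive constants which may change from line to line. Unless otherwise indicated, they depend only on $C_0$ and $T$.

\section{Doubling of variables}\label{S3}

We need to compare approximate solutions as well as exact ones. Let $\varepsilon\ge0$, and let $\sigma':\R^2\to\ell^2$ be continuous with $|\sigma'|/(1+|c|)$ bounded. An \emph{$(\varepsilon,\sigma')$-solution} is a process as in Definition \ref{def}, with $\sigma'$ in place of $\sigma$ and with $\varepsilon S_{xx}(x,u)$ added to $\mathcal LS$. For such a process we set
\[
Y_u(t)=\|u(t)/\jx\|_2^2,\qquad b_u(t)=\|u(t)/\jx\|_\infty,\qquad\Delta_u=\int_0^T\!\!\int\psi\,|\sigma'-\sigma|^2(x,u)\,dx\,dt .
\]

\subsection{The comparison inequality}

Let $\lambda\in(0,1)$. As $1/|c|$ is not integrable at $0$, there is a smooth even probability density $\varpi$, supported in $[-1,1]$, with $|c|\varpi(c)\le\lambda/4$. Put $\delta=h^{\alpha+1/4}$ and $\beta=|\cdot|*\delta^{-1}\varpi(\cdot/\delta)$. Then $\beta$ is even and convex, $|c|\le\beta(c)\le|c|+\delta$, and $\beta(c)=|c|$ for $|c|\ge\delta$. Since $\alpha>1/4$, we can fix $h=h(\lambda)>0$ so small that
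\begin{equation}\label{par}
h\le\lambda,\qquad\delta\le\lambda,\qquad\delta^2/h\le\lambda,\qquad(h^{2\alpha}+|c|)\beta''(c)\le\lambda .
\end{equation}
Let $\varrho_h$ be a standard even mollifier supported in $[-h,h]$, and let $\phi(x,y)=\psi(x)\varrho_h(x-y)$. Writing $u=u(t,x)$ and $\tilde u=\tilde u(t,y)$, define
\[
\Gamma(t)=\iint\phi\,\beta(u-\tilde u)\,dx\,dy,\qquad J(t)=\iint\phi\,(|u|+|\tilde u|)\,\beta(u-\tilde u)\,dx\,dy .
\]
The value of $\Gamma$ at the initial data is denoted by $\Gamma_0$.

\begin{lemma}\label{Ldoub}
Let $u$ be an $(\varepsilon,\sigma')$-solution and $\tilde u$ an $(\tilde\varepsilon,\tilde\sigma')$-solution. There is a continuous local martingale $M$ with $M_0=0$ such that, for a.e.\ $(\omega,t)$,
\begin{equation}\label{doub}
\Gamma(t)\le\Gamma_0+4\int_0^tJ\,ds+\mathcal R+M_t,
\end{equation}
where
\[
\mathcal R=\big(C\lambda+C_\lambda(\varepsilon+\tilde\varepsilon)\big)\int_0^T(1+Y_u+Y_{\tilde u})\,dt+C_\lambda(\Delta_u+\Delta_{\tilde u}).
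\]
\end{lemma}

\begin{proof}
\textit{Step 1.} For every bounded interval $I$ we have
\begin{equation}\label{mtail}
k^{-1}m\big([0,T)\times I\times\{k\le|c|\le2k\}\big)\to0\quad\text{in probability as }k\to\infty .
\end{equation}
To see this, take a smooth convex $\theta$ which vanishes near $0$, with $\theta''$ compactly supported and $\theta''\ge1$ on $\{1\le|c|\le2\}$. Use $S=\varphi(x)k\theta(c/k)$ in \eqref{K}, where $\varphi\ge1_I$. The left-hand side is nonnegative, and all terms on the right except the last tend to zero by dominated convergence.

\textit{Step 2.} The right-hand side of \eqref{K} is a c\`adl\`ag process. Its value and its left limit at $t$ are the one-sided essential limits of $\int S(x,u(\cdot,x))\,dx$; at $t=0$ we use the initial condition as the left limit. In particular it is an adapted semimartingale. For $\Phi=S(x,c)\tilde S(y,\xi)$, evaluated at $c=u$ and $\xi=\tilde u$, the product rule gives
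\begin{equation}\label{prod}
d\iint\Phi=\iint\big(\mathcal L\Phi+\tilde{\mathcal L}\Phi+\Phi_{c\xi}\,\sigma'\cdot\tilde\sigma'\big)\,dt+\iint(\Phi_c\sigma'+\Phi_\xi\tilde\sigma')\,d\W-d\mathcal M .
\end{equation}
Here $\mathcal L$ acts on $(x,c)$, $\tilde{\mathcal L}$ acts on $(y,\xi)$, and
\[
\mathcal M_t=\int_{[0,t]\times\R^2}\Big[\int\Phi_{cc}(x,c,y,\tilde u)\,dy\Big]_{s+}dm(s,x,c)+\int_{[0,t]\times\R^2}\Big[\int\Phi_{\xi\xi}(x,u,y,\xi)\,dx\Big]_{s-}d\tilde m(s,y,\xi).
\]
The subscripts denote one-sided essential limits in time; this accounts for common jumps.

Let $\pi$ be smooth, odd and nondecreasing, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Put $\pi_k=k\pi(\cdot/k)$. Let $0\le\varphi\in C_c^\infty(\R)$ equal $1$ near $0$. Formula \eqref{prod} extends to
\[
\Phi=\varphi(x/n)\,\phi(x,y)\,\beta(\pi_k(c)-\pi_k(\xi)).
\]
Indeed, approximate $\varphi(x/n)\phi(x,y)\beta(c-\xi)$ by polynomials in $C^2$ on compact sets, multiply by fixed cut-offs in $x$ and $y$, and compose with $\pi_k$. For this $\Phi$ we have $\Phi_{cc}\ge-Ck^{-1}\varphi(x/n)\phi\,1_{k\le|c|\le2k}$, and likewise for $\Phi_{\xi\xi}$. By \eqref{mtail}, the negative part of $\mathcal M$ vanishes as $k\to\infty$. We let $k\to\infty$ and then $n\to\infty$, using dominated convergence and Definition \ref{def}(1). It follows that $\Gamma(t)-\Gamma_0$ is at most a continuous local martingale plus the integral of the drift in \eqref{prod} for $\Phi=\phi\,\beta(c-\xi)$.

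\textit{Step 3.} We estimate this drift. Put $w=u-\tilde u$ and $B(w)=\int_0^w\beta$. Since $\int\phi_x\,dx=\int\phi_y\,dy=0$, the transport terms equal $\iint(\phi_xq+\phi_y\tilde q)$, where
\[
q=u\beta(w)-B(w),\qquad\tilde q=\tilde u\beta(w)+B(w).
\]
The difference $q-\tilde q=w\beta-2B$ vanishes at $w=0$. Its derivative $w\beta'-\beta$ is bounded by $\delta$ and vanishes for $|w|\ge\delta$. So $|q-\tilde q|\le\delta^2$. Also $|q|\le2(|u|+|\tilde u|)\beta(w)$ and $|\psi'|\le\psi/2$. Therefore
\[
\iint(\phi_xq+\phi_y\tilde q)=\iint\big(\psi'\varrho_h\,q+\psi\varrho_h'\,(q-\tilde q)\big)\le J+C\delta^2/h .
\]
By \eqref{pF} and $e^{-|\cdot|}*\psi\le4\psi$, the pressure terms are at most
\[
\iint\psi(x)\varrho_h(z)|F(x)-\tilde F(x-z)|\,dx\,dz\le3\iint\psi(x)\varrho_h(z)|u^2(x)-\tilde u^2(x-z)|\,dx\,dz\le3J .
\]
The It\^o terms add up to $\frac12\iint\phi\,\beta''(w)|\sigma'(x,u)-\tilde\sigma'(y,\tilde u)|^2$. Replacing $\sigma'$ and $\tilde\sigma'$ by $\sigma$ costs a constant factor and, after integration in time, $C_\lambda(\Delta_u+\Delta_{\tilde u})$. What remains is at most $C\lambda(1+Y_u)$, by \eqref{H2} and \eqref{par}. Finally, the viscous terms $\iint(\varepsilon\phi_{xx}+\tilde\varepsilon\phi_{yy})\beta(w)$ are at most $C_\lambda(\varepsilon+\tilde\varepsilon)(1+Y_u+Y_{\tilde u})$.
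\end{proof}

\subsection{Continuity in time}

\begin{lemma}\label{Lcont}
Every kinetic solution has a representative with paths in $C([0,T];L^1_\psi)$ and $u(0)=u_0$.
\end{lemma}

\begin{proof}
Take $\tilde u=u$ in Lemma \ref{Ldoub} and let $\lambda\to0$. By continuity of translations in $L^1_\psi$ and $L^2(0,T;L^2_\psi)$, we have $\Gamma_0+4\int_0^TJ\,dt+\mathcal R\to0$ almost surely. Since $\Gamma\ge0$, this gives $\inf_tM_t\to0$ in probability, and then $\sup_tM_t\to0$ in probability by \eqref{A2}. Hence
\[
\operatorname*{ess\,sup}_t\|u-\varrho_h*u\|_{L^1_\psi}\le\operatorname*{ess\,sup}_t\Gamma\to0\quad\text{in probability}.
\]
By the weak formulation, $\varrho_h*u$ has a continuous adapted representative in $L^1_\psi$ starting at $\varrho_h*u_0$; its stochastic integral is continuous in $L^2_\psi\subset L^1_\psi$. A subsequence of these representatives converges uniformly, almost surely.
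\end{proof}

From now on we use this representative. Then \eqref{K} holds for all $t$.

\begin{remark}\label{Rtest}
Let $\zeta(t,x)$ be smooth, let $S\in\mathcal S$, and let $a_t$ be an adapted absolutely continuous process. Then \eqref{K} holds for the test function $\zeta(t,x)S(x,c-a_t)$, with the additional drift $\int(\zeta_tS-\dot a\,\zeta S_c)\,dx$. To prove this, stop $a$ so that it is bounded. On each interval of a partition, freeze $\zeta$ and $a$ at the left endpoint and round $a$ to a finite grid. Add the resulting identities \eqref{K}, refine the grid and then the partition, and use the continuity of $u$.
\end{remark}

\subsection{Limit transition}

\begin{lemma}\label{Llim}
Let $u_n$ be $(\varepsilon_n,\sigma^n)$-solutions with continuous paths in $L^1_\psi$. Assume that $\varepsilon_n\to0$, that $u_n(0)\to u_0$ in $L^1_\psi$, that $\Delta_{u_n}\to0$ in probability, and that $\int_0^T(b_{u_n}+Y_{u_n})\,dt$ is bounded in probability. Then $u_n$ converges in probability in $C([0,T];L^1_\psi)$ to a kinetic solution of \eqref{sdp}.
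\end{lemma}

\begin{proof}
\textit{Step 1.} Apply Lemma \ref{Ldoub} to $u=u_n$ and $\tilde u=u_k$, and write $\Gamma=\Gamma^{n,k}$. Put $g=1+b_u+b_{\tilde u}+Y_u+Y_{\tilde u}$. Splitting the integral at $\jx=L$ gives
\begin{equation}\label{split}
J\le Cg\,(L\Gamma+e^{-L/4})\qquad\text{for all }L\ge1 .
\end{equation}
Fix $G>0$ and $0<2a<z<e^{-1}$. Set $Z_t=2a+4\int_0^tJ\,ds+M_t$. Let $\varsigma$ be the first time, capped at $T$, at which
\[
Z_t\ge z,\qquad\text{or}\qquad Z_t\le\Gamma(t)+a/2,\qquad\text{or}\qquad\int_0^tg\,ds\ge G .
\]
Before $\varsigma$, the choice $L=4\log(1/Z)$ gives $4J\le C_1gZ\log(1/Z)$. Let $\vartheta_t=\exp\big(C_1\int_0^tg\,ds-C_1G\big)\le1$. By It\^o's formula, $Z_t^{\vartheta_t}$ stopped at $\varsigma$ is a positive local supermartingale.

On the event $E=\{\Gamma_0+\mathcal R\le a,\ \int_0^Tg\,dt<G\}$ we have $Z\ge\Gamma+a$, so only the first stopping condition can occur. By \eqref{A1},
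\[
P\big(\sup_t\Gamma^{n,k}\ge z\big)\le P(E^c)+z^{-1}(2a)^{\exp(-C_1G)} .
\]
Choose $G$ large, then $a$ small, then $\lambda$ small, and finally $n,k$ large. The right-hand side becomes arbitrarily small, also when $n=k$. Since $\|u_n-u_k\|_{L^1_\psi}\le\Gamma^{n,k}+\Gamma^{k,k}$, the sequence converges in probability in $C([0,T];L^1_\psi)$. From now on $u$ denotes its limit.

\textit{Step 2.} As in \eqref{split},
\[
\|u_n-u_k\|^2_{L^2_\psi}\le Cg\big(L\|u_n-u_k\|_{L^1_\psi}+e^{-L/4}\big),
\]
so $u_n\to u$ in probability in $L^2(0,T;L^2_\psi)$. Hence $\sigma^n(\cdot,u_n)\to\sigma(\cdot,u)$ in the same sense, and $F_n\to F$ in probability in $L^1(0,T;L^\infty_{loc})$. Fatou's lemma gives Definition \ref{def}(1).

All terms of \eqref{K} except the last converge in probability, uniformly in $t$, and so the last one does too. Every function in $C_c^\infty(\R^2)$ is of the form $S_{cc}$ with $S\in\mathcal S$. Using a countable dense family, we find a subsequence along which the measures $m_n$ converge vaguely, almost surely. Their limit $m\ge0$ satisfies \eqref{K}.
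\end{proof}

\section{Local boundedness and uniqueness}\label{S4}

In this section $u$ is an arbitrary kinetic solution.

\subsection{The estimate in one cylinder}

\begin{lemma}\label{LDG}
There is $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$, $\ell\ge1$, $0<\tau\le1/\ell$, $t_0\in[0,T)$ and $x_0\in\R$. Put
\[
\varsigma=\inf\Big\{t\ge t_0:\int_{t_0}^t\p(s,x_0)\,ds>\kappa\ell^3\tau^2\Big\}\wedge(t_0+2\tau)\wedge T .
\]
Outside an event whose probability is at most $C_\nu(\kappa\tau)^\nu$ for every $\nu\ge1$, we have
\[
|u(t,x)|\le3\ell\qquad\text{for all }t\in[t_0+\tau,\varsigma]\text{ and a.e.\ }x\text{ with }|x-x_0|\le\ell\tau .
\]
\end{lemma}

\begin{proof}
By the symmetry $u\mapsto-u(t,-x)$, it suffices to bound $u$ from above.

\textit{Step 1. Scaling.} Replace $u$ by $\ell^{-1}u(t_0+\tau t,x_0+\ell\tau x)$, and rescale $\W$, $m$ and $\varsigma$ accordingly. The new function satisfies \eqref{K} with the force $\tau F/\ell$, again denoted by $F$, and with a noise coefficient $H$ such that $|H|\le C_0\tau^{1/2}(1+|u|)$. Now $\varsigma\le2$. Set $a_t=\int_0^t\|F\|_{L^\infty(-2,2)}\,ds$ and $w=u-a_t$. From \eqref{pF} and $\ell\tau\le1$ we get
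\begin{equation}\label{small}
\int_0^\varsigma\!\!\int_{-2}^2u^2\,dx\,dt\le10\kappa,\qquad a_\varsigma\le10\kappa\le1 .
\end{equation}
All processes below are stopped at $\varsigma$. For $n\ge-1$ put $k_n=2-2^{-n}$ and
\[
Q_n=\{1-2^{-n-1}\le t\le\varsigma,\ |x|\le1+2^{-n-1}\},\qquad g_n=(w-k_n)_+1_{Q_n},
\]
\[
U_n=\int_0^\varsigma\|g_n\|_2^2\,dt,\qquad V_n=\sup_{t\le\varsigma}\|g_n\|_1 .
\]
Then $U_0\le U_{-1}\le10\kappa$. If $V_n\to0$, then $w\le2$, and so $u\le3$, on $\bigcap_nQ_n$.

\textit{Step 2. Two entropies.} Fix $n$ and let $d=2^{-n-3}$, so that $k_{n+1}=k_n+4d$. For $i=1,2$ choose a smooth probability density $\theta_i''\le2/d$ supported in $[k_n+(2i-1)d,\,k_n+2id]$, and set
\[
\theta_i(c)=\int(c-\xi)_+\theta_i''(\xi)\,d\xi,\qquad q_i(c)=\int(c-\xi)_+\frac{c+\xi}2\,\theta_i''(\xi)\,d\xi .
\]
Then $q_i'=c\theta_i'$ and $(c-k_{n+1})_+\le\theta_i\le(c-k_n)_+$. Moreover,
\begin{equation}\label{det}
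q_2\theta_1-q_1\theta_2=\iint(c-\xi_1)_+(c-\xi_2)_+\frac{\xi_2-\xi_1}2\,\theta_1''(\xi_1)\theta_2''(\xi_2)\,d\xi_1d\xi_2\ge\frac d2(c-k_{n+1})_+^2 .
\end{equation}
Let $0\le\zeta\le1$ be a deterministic smooth cut-off with $|\nabla_{t,x}\zeta|\le C2^n$ which, for $t\le\varsigma$, equals $1$ on $Q_{n+1}$ and vanishes outside $Q_n$ and at $t=0$. Put
\[
e_i=\zeta\theta_i(w),\qquad j_i=\zeta\,(q_i+a_t\theta_i)(w),\qquad H_i=\zeta\theta_i'(w)H .
\]
Since $\zeta\theta_i'(w)(F-\dot a)\le0$, Remark \ref{Rtest} gives, weakly in $x$,
\begin{equation}\label{bal}
de_i+\partial_xj_i\,dt=f_i\,dt+H_i\,d\W-d\mu_i,
\end{equation}
with measures $\mu_i\ge0$ and $f_i=\zeta_t\theta_i+\zeta_x(q_i+a_t\theta_i)+\frac12\zeta\theta_i''|H|^2$. On the support of these terms $g_n\ge d$, and hence $1+|u|\le C2^ng_n$. Therefore
\begin{equation}\label{bds}
0\le e_i\le g_n,\qquad|f_i|\le C8^ng_n^2,\qquad|H_i|\le C\tau^{1/2}\min(2^ng_n,4^ng_n^2).
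\end{equation}
Integration of \eqref{bal} in $x$ yields a continuous local martingale $M^n$ with
\begin{equation}\label{recV}
V_{n+1}\le C8^nU_n+\sup_tM^n_t,\qquad\langle M^n\rangle_\varsigma\le C\tau8^nU_nV_n .
\end{equation}
For $n=-1$, the Cauchy--Schwarz inequality also gives $\langle M^{-1}\rangle_\varsigma\le C\tau U_{-1}$.

\textit{Step 3. Interaction.} The functional $I=\iint_{x<y}e_2(x)e_1(y)\,dx\,dy$ is nonnegative and vanishes at $t=0$. We claim that
\begin{equation}\label{inter}
dI+\int(j_2e_1-j_1e_2)\,dx\,dt\le\big(\|f_1\|_1\|e_2\|_1+\|f_2\|_1\|e_1\|_1+\|H_1\|_1\|H_2\|_1\big)dt+d\widehat M,
\end{equation}
where $d\langle\widehat M\rangle\le(\|H_1\|_1\|e_2\|_1+\|H_2\|_1\|e_1\|_1)^2dt$. Replace $1_{x<y}$ by $\int_{-\infty}^{y-x}\varrho_h$ and apply the product rule to \eqref{bal}, approximating this kernel by polynomials on $[-2,2]^2$. The terms with $\mu_i$ are nonpositive. As $\varrho_h$ is even, the flux terms contribute
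\[
-\int\big(j_2\,\varrho_h*e_1-j_1\,\varrho_h*e_2\big)dx=-\int\big((j_2-j_1)\,\varrho_h*e_1+j_1\,\varrho_h*(e_1-e_2)\big)dx .
\]
The functions $j_2-j_1$ and $e_1-e_2$ are bounded, while $e_1$ and $j_1$ are integrable in $(t,x)$. So we may let $h\to0$, and \eqref{inter} follows.

Now $j_2e_1-j_1e_2=\zeta^2(q_2\theta_1-q_1\theta_2)(w)$. By \eqref{det} and \eqref{bds}, the martingale $\widetilde M^n=2\widehat M/d$ satisfies
\begin{equation}\label{recU}
U_{n+1}\le C16^nU_nV_n+\sup_t\widetilde M^n_t,\qquad\langle\widetilde M^n\rangle_\varsigma\le C\tau32^nU_nV_n^3 .
\end{equation}

\textit{Step 4. Iteration.} For $n\ge0$ let $\lambda_n=\kappa^{1/4}64^{-n}$ and $E_n=\{U_n\le\lambda_n^2,\ V_n\le\lambda_n\}$. Take $\kappa_0$ small. Outside $E_0$ we have $\sup M^{-1}\ge\lambda_0/2$, while $\langle M^{-1}\rangle_\varsigma\le C\tau\kappa$. By \eqref{A3}, $P(E_0^c)\le\exp(-c_*/(\tau\kappa^{1/2}))$.

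On $E_n$, the first terms on the right of \eqref{recV} and \eqref{recU} are at most $\lambda_{n+1}/2$ and $\lambda_{n+1}^2/2$. So on $E_n\setminus E_{n+1}$ one of the following holds:
\begin{align*}
\sup M^n&\ge\lambda_{n+1}/2\quad\text{and}\quad\langle M^n\rangle_\varsigma\le C\tau8^n\lambda_n^3,\\
\sup\widetilde M^n&\ge\lambda_{n+1}^2/2\quad\text{and}\quad\langle\widetilde M^n\rangle_\varsigma\le C\tau32^n\lambda_n^5 .
\end{align*}
By \eqref{A3}, $P(E_n\setminus E_{n+1})\le2\exp(-c_*2^n/(\tau\kappa^{1/4}))$. The sum of all these probabilities is at most $C_\nu(\kappa\tau)^\nu$, and $V_n\to0$ on $\bigcap_nE_n$.
\end{proof}

\subsection{The estimate on the whole line}

For $R\ge8$ put $K(x)=K_R(x)=(R^2+x^2)^{1/2}$. Then $\jx\le K\le R\jx$, $|K'|\le1$ and $K(y)\le K(x)e^{|x-y|/R}$. Let $\kappa_1=2^{-15}\kappa_0$.

\begin{lemma}\label{Lall}
For $0<\kappa\le\kappa_1$ and $R\ge8$ there is an event $\Omega_{\kappa,R}$, with $P(\Omega_{\kappa,R}^c)\le C_\nu(\kappa/R)^\nu$ for all $\nu\ge1$, on which the following holds. For every $t\in(0,T]$, a.e.\ $x$, all $\ell\ge K(x)$ and all $0<\tau\le\min(t,1/\ell)$,
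\begin{equation}\label{crit}
\int_{t-\tau}^t\p(s,x)\,ds\le\kappa\ell^3\tau^2\quad\Longrightarrow\quad|u(t,x)|\le\ell .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{LDG}, with $2^{15}\kappa$ in place of $\kappa$, to all $(\ell',\tau',t_0,x_0)$ such that $\ell'$ and $\tau'$ are integer powers of $2$ and
\[
\tau'\le1/R,\qquad1\le\ell'\le1/\tau',\qquad t_0\in\tau'\mathbb Z\cap[0,T),\qquad x_0\in\ell'\tau'\mathbb Z,\quad|x_0|\le8\ell' .
\]
For each $\tau'$ there are at most $C\tau'^{-3}$ choices. Using the exponent $\nu+3$, we see that the union of the exceptional events has probability at most $C_\nu(\kappa/R)^\nu$. Let $\Omega_{\kappa,R}$ be its complement.

Given $(t,x,\ell,\tau)$, choose such parameters with $\ell'\in(\ell/8,\ell/4]$, $\tau'\in(\tau/4,\tau/2]$, $t\in[t_0+\tau',t_0+2\tau']$, $|x-x_0|\le\ell'\tau'$ and $|x_0|\le|x|$. The hypothesis of \eqref{crit} gives $\int_{t_0}^t\p(s,x_0)\,ds\le e\kappa\ell^3\tau^2\le2^{15}\kappa\ell'^3\tau'^2$. Hence $t\le\varsigma$ and $|u(t,x)|\le3\ell'\le\ell$.
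\end{proof}

\begin{lemma}\label{Luniq}
On $\Omega_{\kappa_1,R}$ we have
\[
\int_0^Tb_u\,dt\le CR\Big(1+\int_0^TY_u\,dt\Big).
\]
Consequently, \eqref{sdp} has at most one kinetic solution.
\end{lemma}

\begin{proof}
Let $\overline Y=\int_0^TY_u\,dt$, and let $Y^*$ be the Hardy--Littlewood maximal function of $Y_u1_{[0,T]}$. We have $\p(s,x)\le CK(x)^2Y_u(s)$. In \eqref{crit} take $\ell=LK(x)$ with $L\ge1$, and $\tau=\min(t,1/\ell)$. If $\tau=1/\ell$, the hypothesis holds when $L^2\ge CY^*(t)$. If $\tau=t$, it holds when $L^3\ge C\overline Yt^{-2}$. Thus
\[
b_u(t)\le CR\big(1+Y^*(t)^{1/2}+\overline Y^{1/3}t^{-2/3}\big).
\]
The weak $(1,1)$ inequality gives $\int_0^T(Y^*)^{1/2}dt\le C\overline Y^{1/2}$, and the estimate follows.

Letting $R\to\infty$, we get $\int_0^Tb_u\,dt<\infty$ almost surely. If $u$ and $\tilde u$ are solutions with the same data, Lemma \ref{Llim} applies to the sequence $u,\tilde u,u,\tilde u,\dots$. This sequence converges, so $u=\tilde u$.
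\end{proof}

\section{The regularized problem and a priori estimates}\label{S5}

\begin{lemma}\label{Lreg}
If $u_0\in L^2\cap L^\infty$ and $\sigma$ is Lipschitz with compact support in $\R^2$, then \eqref{sdp} has a kinetic solution with $\sup_t(\|u\|_2+\|u\|_\infty)<\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $f_k\in C^1(\R)$ be Lipschitz, with $0\le f_k(c)\le c^2/2$ and $f_k(c)=c^2/2$ for $|c|\le k$. For $\varepsilon>0$, Theorem \ref{Tvar} gives a unique solution of
\[
du=\big(\varepsilon\partial^2_{xx}u-\partial_xf_k(u)+F_k\big)dt+\sigma(x,u)\,d\W,\qquad F_k=-3\partial_x(1-\partial^2_{xx})^{-1}f_k(u).
\]
Note that $\|F_k\|_\infty\le\|u\|_2^2$. Choose $a_0\ge\|u_0\|_\infty$ such that $\sigma=0$ for $|c|\ge a_0$, and put $a_t=a_0+\int_0^t\|u\|_2^2\,ds$. By It\^o's formula, $\|(\pm u-a_t)_+\|_2^2$ is nonincreasing, so $\|u(t)\|_\infty\le a_t$. The truncation is therefore inactive until the time $\varsigma_k$ at which $a_t$ reaches $k$.

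We now use the DP energy $(u,u-3A^{-1}u)$ of \cite{CK06}, which lies between $\frac14\|u\|_2^2$ and $\|u\|_2^2$. By \eqref{AF}, the nonlinear terms contribute $2(u,F)-2(u,F)=0$ to its drift before $\varsigma_k$. The viscous contribution is nonpositive, and $\int|\sigma(x,u)|^2dx$ is bounded. The Burkholder--Davis--Gundy inequality then bounds $\mathbb E\sup_{t\le\varsigma_k\wedge T}\|u\|_2^2$ independently of $k$ and $\varepsilon$. Hence $P(\varsigma_k\le T)\to0$.

By uniqueness, the solutions for different $k$ patch together to a solution $u_\varepsilon$ of the untruncated viscous equation. The quantity $\sup_t(\|u_\varepsilon\|_2+\|u_\varepsilon\|_\infty)$ is bounded in probability uniformly in $\varepsilon$. By It\^o's formula, $u_\varepsilon$ is an $(\varepsilon,\sigma)$-solution with $m=\varepsilon|\partial_xu_\varepsilon|^2\delta_{u_\varepsilon=c}$. Lemma \ref{Llim} and Fatou's lemma finish the proof.
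\end{proof}

\subsection{Uniform estimates}

Fix a smooth even function $\eta$ with $\eta(c)=c^2$ for $|c|\le1$, $0\le\eta''\le2$, and $\eta''=0$ for $|c|\ge2$. Then
\begin{equation}\label{eta}
\min(c^2,|c|)\le\eta(c)\le\min(c^2,4|c|),\qquad|\eta'(c)|\le\min(2|c|,4).
\end{equation}
Define
\[
\mu_R(u_0)=\int\eta(u_0/K_R)\,dx+\iota/R .
\]
This functional is continuous on $\mathcal X$ and decreases to $0$ as $R\to\infty$. By Dini's theorem, the convergence is uniform on compact subsets of $\mathcal X$.

\begin{lemma}\label{Lap}
There is $R_0=R_0(C_0,T)\ge8$ with the following property. Let $u$ be a solution from Lemma \ref{Lreg}, and let $R\ge R_0$, $\mu\ge\mu_R(u_0)$ and $\nu\ge1$. With probability at least $1-C_\nu\mu^\nu$,
\begin{equation}\label{ap}
\sup_t\int\eta(u/K)\,dx\le1,\qquad\int_0^T\|u/K\|_2^2\,dt\le T+1,\qquad\|u(t)/K\|_\infty\le\max(1,t^{-2/3})\quad\forall t>0 .
\end{equation}
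\end{lemma}

\begin{proof}
We may assume that $\mu>0$ and, after enlarging $C_\nu$, that $\kappa=\mu^{1/2}$ is as small as we wish in terms of $C_0$ and $T$. Set
\[
v=u/K,\qquad v_1=v1_{|v|>1},\qquad v_2=v-v_1,\qquad N=\int\eta(v)\,dx .
\]
Then $\|v_1\|_1+\|v_2\|_2^2\le N$. Since $u$ is bounded, $v$ is continuous in $L^2$. Let $\varsigma$ be the first time, capped at $T$, at which
\begin{equation}\label{stop}
N(t)+\int_0^t\!\!\int Kv_1^2\,dx\,ds\ge\kappa .
\end{equation}
Note that $N(0)\le\mu<\kappa$. Throughout the proof $t\le\varsigma$.

\textit{Step 1. A pointwise bound.} By \eqref{pF}, $\p(x)\le K(x)^2N+K(x)\int Kv_1^2\,dy$. Hence $\int_{t-\tau}^t\p(s,x)\,ds\le2\kappa K(x)$ for $\tau=\min(t,1/K(x))$. The choice $\ell=K\max(1,(tK)^{-2/3})$ gives $\ell^3\tau^2=K$ and $\ell\tau\le1$. By Lemma \ref{Lall}, on $\Omega_{2\kappa,R}$,
\begin{equation}\label{pt}
|v|\le\max\big(1,(tK)^{-2/3}\big).
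\end{equation}
Put $\gamma=1/(4T)$ and $D=\int Ke^{-\gamma tK}v^2\,dx$. On this event $v_1$ vanishes where $tK\ge1$, and so
\begin{equation}\label{vD}
\int Kv_1^2\,dx\le CD,\qquad\|v\|_2^2\le N+CD/R .
\end{equation}

\textit{Step 2. The modified energy.} Let $\chi(s)=\int_s^\infty(1+y^{-2/3})e^{-\gamma y}\,dy$. Then $\chi(s)\le Ce^{-\gamma s}$ and $s|\chi'(s)|\le C$. With $z=A^{-1}v$, define
\[
\mathcal H(t)=\int\big(1+\chi(tK)\big)\eta(v)\,dx-3(v,z).
\]
We have $(v,z)^{1/2}\le\frac12\|v_1\|_1+\frac12\|v_2\|_2\le\frac12(N+N^{1/2})$. As $N\le\kappa$ is small, it follows that
\begin{equation}\label{coer}
N/8\le\mathcal H\le CN .
\end{equation}
The same splitting of $v$ gives
\begin{equation}\label{zb}
\|z\|_2+\|z\|_\infty+\|\partial_xz\|_\infty+\big\|e^{-|\cdot|/2}*|v|\big\|_\infty\le CN^{1/2}.
\end{equation}

To compute $d\mathcal H$, use Remark \ref{Rtest} with $S=(1+\chi(tK))\eta(c/K)$ and discard the nonpositive term with $m$. Cut-offs at large $|x|$ and near $t=0$ can be removed because $u$ is bounded in $L^2\cap L^\infty$. For $(v,z)$, use It\^o's formula for the square of a norm in $H^{-1}(\R)$. Its It\^o correction enters $\mathcal H$ with a negative sign. By \eqref{AF}, the remaining drift of $-3(v,z)$ is
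\[
-2\big(F,A(z/K)\big)=-2\int\frac{Fv}K\,dx+2\int F\big(2(1/K)'\partial_xz+(1/K)''z\big)dx .
\]
We obtain $d\mathcal H\le(I_1+I_2+I_3+I_4)\,dt+dM$, where
\begin{align*}
I_1&=\int K\chi'(tK)\eta(v)\,dx,& I_2&=\int\Big(\int_0^uc\,S_{xc}\,dc+\tfrac12|\sigma|^2S_{cc}\Big)dx,\\
I_3&=\int\frac FK\big((1+\chi)\eta'(v)-2v\big)dx,& I_4&=C\int\frac{\p}{K^2}\big(|z|+|\partial_xz|\big)dx,
\end{align*}
and $dM=\int\varphi\,\sigma K^{-1}dx\,d\W$ with $\varphi=(1+\chi)\eta'(v)-6z$.

\textit{Step 3. Estimates of the terms.} We work on $\Omega_{2\kappa,R}$. By \eqref{eta} and \eqref{pt}, $v^2\le(1+(tK)^{-2/3})\eta(v)$. Hence $I_1\le-D$. Next, $|S_{xc}|+|S_{cc}|\le CK^{-2}$, $\int K^{-2}dx=\pi/R$ and $\int\p K^{-2}dx\le C\|v\|_2^2$. Therefore
\[
I_2+I_4\le C\big(\|v\|_2^2+\iota/R\big)\le C(N+\mu)+CD/R .
\]
Since $\eta'(v)=2v$ where $tK\ge1$, we have $|(1+\chi)\eta'(v)-2v|\le Ce^{-\gamma tK}|v|$. Since $\gamma t\le1/4$ and $R\ge8$, we also have
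\[
e^{-\gamma tK}\,\p/K\le e^{-|\cdot|/2}*\big(Ke^{-\gamma tK}v^2\big).
\]
Fubini's theorem and \eqref{zb} now give $I_3\le C\kappa^{1/2}D$. For large $R_0$ and small $\kappa$ we conclude that
\begin{equation}\label{lyap}
d\mathcal H+\tfrac12D\,dt\le C(N+\mu)\,dt+dM\qquad\text{on }\Omega_{2\kappa,R}.
\end{equation}
On all of $\Omega$ we have $\|\varphi\|_\infty\le C$, $\|\varphi\|_2\le CN^{1/2}$ and $|\sigma|/K\le C_0(|v_1|+|v_2|+\iota/K)$. Thus $d\langle M\rangle\le C(N+\mu)^2dt$.

\textit{Step 4. Conclusion.} Let $Z=\mu+\mathcal H+\frac12\int_0^tD\,ds$ and $\widetilde M=\int_0^\cdot Z^{-1}dM$. By \eqref{coer}, $Z\ge\mu+N/8$ and $Z_0\le C\mu$. Hence $\langle\widetilde M\rangle_\varsigma\le C$, and so $\mathbb Ee^{2\nu\widetilde M_\varsigma}\le C_\nu$. It\^o's formula for $\log Z$ and \eqref{lyap} give
\[
Z_\varsigma\le C\mu\,e^{\widetilde M_\varsigma}\qquad\text{on }\Omega_{2\kappa,R}.
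\]
If \eqref{stop} occurs on this event, then $Z_\varsigma\ge c_*\kappa$ by \eqref{vD}, and so $e^{\widetilde M_\varsigma}\ge c_*\mu^{-1/2}$. This has probability at most $C_\nu\mu^\nu$. The same bound holds for $P(\Omega_{2\kappa,R}^c)$. Outside these two events \eqref{stop} never occurs and \eqref{pt} holds up to $T$, which proves \eqref{ap}.
\end{proof}

\section{Existence of the strong kinetic solution}\label{S6}

\subsection{Removal of the regularization}

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness is in Lemma \ref{Luniq}, and continuity of paths is in Lemma \ref{Lcont}. For existence, put $u_0^n=u_01_{\{|x|\le n,\,|u_0|\le n\}}$. Then $u_0^n\to u_0$ in $L^1_\psi$ and $\mu_R(u_0^n)\le\mu_R(u_0)$. Let $\sigma^n$ be the mollification at scale $1/n$ of $\sigma1_{\{|x|\le n,\,|c|\le n\}}$. If $\iota=0$, we also remove the strip $|c|<2/n$ before mollifying. The functions $\sigma^n$ are Lipschitz and compactly supported, satisfy \eqref{H1} with the constant $2C_0$, and converge to $\sigma$ locally uniformly. From now on $R_0=R_0(2C_0,T)$.

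Let $u_n$ be the solution from Lemma \ref{Lreg} for $(u_0^n,\sigma^n)$. By Lemma \ref{Lap}, it satisfies \eqref{ap} with a probability tending to $1$ as $R\to\infty$, uniformly in $n$. So $\int_0^TY_{u_n}dt$ is bounded in probability. By Lemma \ref{Luniq}, so is $\int_0^Tb_{u_n}dt$. Moreover, \eqref{ap} implies
\[
\int_0^T\!\!\int\psi|u_n|^{9/4}dx\,dt\le C\int_0^Tt^{-5/6}\int\psi K^{9/4}\big(1+\eta(u_n/K)\big)dx\,dt\le C_R .
\]
Together with the locally uniform convergence of $\sigma^n$, this gives $\Delta_{u_n}\to0$ in probability. By Lemma \ref{Llim}, $u_n$ converges to a kinetic solution $u$.

The bounds \eqref{ap} define a closed subset of $C([0,T];L^1_\psi)$. Therefore
\begin{equation}\label{apfin}
P\big(u\text{ satisfies }\eqref{ap}\big)\ge1-C_\nu\,\mu_R(u_0)^\nu\qquad(R\ge R_0,\ \nu\ge1).
\end{equation}
Letting $R\to\infty$ gives the pointwise bound of the theorem.

Finally, let $u_{0,n}\to u_0$ in $\mathcal X$. Then $\sup_n\mu_R(u_{0,n})\to0$ as $R\to\infty$. By \eqref{apfin} and Lemma \ref{Luniq}, the corresponding solutions satisfy the hypotheses of Lemma \ref{Llim}. Their limit is $u$, by uniqueness.
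\end{proof}

\subsection{Persistence of $L^r$-integrability}

\begin{proof}[Proof of Theorem \ref{T2}]
We let $u_0$ range over a compact set $\mathcal C\subset L^r(\R)$. Constants may now depend on $r$ and $\mathcal C$.

\textit{Step 1.} We show that $\sup_tt^{2/3}\|u(t)\|_\infty$ is bounded in probability, uniformly on $\mathcal C$. The hypotheses are invariant under translations in $x$, so \eqref{apfin} applies to $u(t,\cdot+i)$ for each $i\in\mathbb Z$. Take $R=R_0$. As $\iota=0$, the corresponding parameter is $\mu^{(i)}=\int\eta(u_0(x)/K(x-i))\,dx$.

If $r\ge2$, take $\nu=r/2$ and use $\eta(c)\le c^2$. If $r<2$, take $\nu=2$ and use $\eta(c)\le4|c|^r$. In both cases H\"older's inequality gives
\[
(\mu^{(i)})^\nu\le C\int|u_0(x)|^rK(x-i)^{-2}\,dx .
\]
Hence $\sum_{|i|\ge n}(\mu^{(i)})^\nu\to0$ as $n\to\infty$, uniformly on $\mathcal C$. For large $n$, with probability close to $1$, we thus have $|u(t,x)|\le(R_0+1)\max(1,t^{-2/3})$ on $\{|x|\ge n\}$. On $\{|x|\le n\}$ we use \eqref{apfin} with a large $R$.

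\textit{Step 2.} Let $\Theta$ be even and convex, with $\Theta(0)=0$ and $\Theta'(c)/c^r$ nonincreasing on $(0,\infty)$. Let $\varphi>0$ be locally Lipschitz with $|\varphi'|\le\varphi/2$. Put $X(t)=\int\varphi\,\Theta(u(t))\,dx$. We claim that, for all $a>0$,
\begin{equation}\label{orl}
P\Big(\sup_tX(t)>a\exp\Big(C\int_0^T(1+\|u\|_\infty)\,dt\Big)\Big)\le X(0)/a,
\end{equation}
with $C$ independent of $\Theta$ and $\varphi$.

Assume first that $\Theta''\in C_c^\infty(\R)$ and that $\varphi/\psi$ is bounded. By approximation, \eqref{K} holds as an inequality for $S=\varphi\Theta$, with $m$ discarded. We have $c^2\Theta''\le rc\Theta'\le r(r+1)\Theta$. So the transport term is at most $\|u\|_\infty X$ and the It\^o term is at most $CX$. With $\bar u=\frac12e^{-|\cdot|}*|u|$, we have $|F|\le\frac32\|u\|_\infty\bar u$. By convexity and Jensen's inequality,
\[
|\Theta'(u)|\,\bar u\le\Theta(\bar u)+u\Theta'(u)\le\tfrac12e^{-|\cdot|}*\Theta(u)+(r+1)\Theta(u).
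\]
Since $e^{-|\cdot|}*\varphi\le4\varphi$, we get $dX\le C(1+\|u\|_\infty)X\,dt+dM$ for a local martingale $M$. Then \eqref{A1} gives \eqref{orl}.

For general $\Theta$, make $\Theta'$ linear on $[0,1/n]$ and constant on $[n,\infty)$, and smooth it by averaging over dilations close to the identity. These approximations stay in the same class, are bounded by $C(1+\Theta)$ for large $n$, and converge to $\Theta$. Fatou's lemma gives \eqref{orl}. A general $\varphi$ is the increasing limit of $\min(\varphi,n\psi)$.

\textit{Step 3.} For $L\ge1$, apply \eqref{orl} to the two pairs
\[
\Theta=|c|^r,\quad\varphi=\min\big(1,e^{(|x|-L)/2}\big),\qquad\text{and}\qquad\Theta=\int_0^{|c|}\xi^{r-1}\min(1,\xi/L)\,d\xi,\quad\varphi=1 .
\]
In both cases $X(0)\to0$ as $L\to\infty$, uniformly on $\mathcal C$. The second $\Theta$ is at least $|c|^r/(r+1)$ for $|c|\ge L$. By Step 1, the truncations $u^L=1_{|x|\le L}\max(-L,\min(u,L))$ therefore satisfy
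\[
\sup_t\|u-u^L\|_r\to0\quad\text{in probability, uniformly on }\mathcal C .
\]
By Theorem \ref{T1}, each $u^L$ has paths in $C([0,T];L^r(\R))$ and depends continuously on $u_0$, in probability in that space. Both properties pass to the limit $u$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Martingale inequalities}

Let $Z\ge0$ be a continuous local supermartingale with deterministic $Z_0$, and let $M$ be a continuous local martingale on $[0,T]$ with $M_0=0$. For $a,b>0$ (see \cite{KS}),
\begin{align}
P\big(\sup Z\ge a\big)&\le Z_0/a,\label{A1}\\
P\big(\sup M\ge a,\ \inf M>-b\big)&\le b/a,\label{A2}\\
P\big(\sup M\ge a,\ \langle M\rangle_T\le b\big)&\le e^{-a^2/(2b)}.\label{A3}
\end{align}
The last two follow from the first, applied to $b+M$ stopped at zero and to $\exp(\nu M-\nu^2\langle M\rangle/2)$ with $\nu=a/b$. The exponential supermartingale also shows that $\mathbb Ee^{\nu M_T}\le e^{\nu^2b/2}$ for all $\nu$ when $\langle M\rangle_T\le b$ almost surely.

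\subsection{Parabolic equations}

The next statement is a special case of \cite[Theorem 4.2.4]{LR}, for the triple $H^1\subset L^2\subset H^{-1}$.

\begin{theorem}\label{Tvar}
Let $\varepsilon>0$ and $u_0\in L^2(\R)$. Let $\mathcal B:L^2(\R)\to H^{-1}(\R)$ and $\Sigma:L^2(\R)\to L^2(\R;\ell^2)$ be Lipschitz. Then the problem
\[
du=(\varepsilon\partial^2_{xx}u+\mathcal B(u))\,dt+\Sigma(u)\,d\W,\qquad u(0)=u_0,
\]
has a unique adapted solution in $L^2\big(\Omega;C([0,T];L^2(\R))\cap L^2(0,T;H^1(\R))\big)$.
\end{theorem}

\end{document}
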